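\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\Psef}{\overline{\mathrm{Eff}}}
\newcommand{\MovC}{\overline{\mathrm{Mov}}}
\newcommand{\MovE}{\overline{\mathrm{Mov}}{}^{e}}
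\newcommand{\MovP}{\overline{\mathrm{Mov}}{}^{+}}

\begin{document}

\title[Cones of divisors by Cremona reduction]{Cremona reduction of real classes on $\pr^3$ blown up at eight very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorems of Stenger and Xie on the effective and movable cones of $\pr^3$ blown up at eight very general points. The main step is that every real pseudoeffective class can be brought to standard form by Cremona transformations. The proof also yields an explicit fundamental domain for the Weyl group on the movable cone.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The birational contractions of a projective variety are reflected in its effective and movable cones. On a Mori dream space both cones are rational polyhedral \cite{HK00}. On other varieties they may have infinitely many extremal rays, and a limit of effective classes need not be effective. One can then look for a finite description up to the action of a discrete group. Stenger and Xie \cite{SX} found such a description for the blowup of $\pr^3$ at eight very general points. The purpose of this article is to derive their two main theorems from linear algebra and elementary facts on planes, quadrics and plane cubics.

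\subsection{The Weyl group and effective divisors}

Cremona transformations and permutations of the points generate a Weyl group acting on the divisor classes of a very general point blowup of $\pr^n$; see \cite{Dol83,Muk04}. By work of Mukai \cite{Muk04} and of Castravet and Tevelev \cite{CT06}, the blowup is a Mori dream space exactly when this group is finite. In dimension three, finiteness first fails for eight points.

\begin{thm}[{\cite[Theorem 1.1]{SX}}]\label{main:eff}
Denote by $X$ the blowup of $\pr^3$ at eight very general points, by $E_1,\dots,E_8$ its exceptional divisors and by $\W$ its Weyl group. Then
\[
\Eff(X)=\Psef(X)=\R_{\geq 0}\big({-}\tfrac12K_X\big)+\sum_{E\in\W\cdot E_8}\R_{\geq0}\,E .
\]
\end{thm}

The right hand side consists of finite sums; no closure is taken.

In \cite[Section 5]{SX}, the generators of $\Eff(X)$ are found by bringing integral classes to the standard form of \cite{LU06,DVL07} and decomposing them inductively. Closedness is then a separate problem. It is solved there by means of flops and extremal contractions, a countability result of Lesieutre and Ottem \cite{LO16}, and restriction to a quadric, where a theorem of Borcea controls the accumulation of extremal rays.

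Here we apply the reduction to \emph{real} classes. The obstacle is that a decreasing sequence of positive real degrees need not stop. However, along a fixed orbit, the amounts by which a standard Cremona transformation changes the degree lie in finitely many arithmetic progressions. A step which lowers the degree therefore lowers it by a definite amount (Proposition \ref{prop:reduction}). As a result, boundary classes of $\Psef(X)$ are treated like all others, and closedness needs no proof of its own.

\subsection{A variant of the cone conjecture}

The Morrison--Kawamata cone conjecture, in the form given in \cite{Tot10}, asks for a rational polyhedral fundamental domain for the pseudo-automorphisms of a klt Calabi--Yau pair acting on its effective movable cone. The second theorem of Stenger and Xie is an analogue for $X$, with $\W$ in place of the pseudo-automorphism group. We prove it with an explicit domain. Writing $H$ for the pullback of the class of a plane, set
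\begin{equation}\label{eq:Sigma}
\Sigma\coloneqq\left\{dH-\sum_{i=1}^8m_iE_i\ \middle|\
\begin{array}{l}
d\geq m_1\geq\dots\geq m_8\geq0,\\[2pt]
2d\geq m_1+m_2+m_3+m_4
\end{array}\right\}\subset N^1(X)_\R .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{SX}}]\label{main:mov}
In the setting of Theorem \ref{main:eff}, the following hold.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item The cones $\MovE(X)$, $\MovP(X)$ and $\MovC(X)$ coincide.
\item The rational polyhedral cone $\Sigma$ is a fundamental domain for $\W$ acting on $\MovE(X)$, while $\MovE(X)$ itself is not rational polyhedral.
\end{enumerate}
\end{thm}

The proof in \cite[Section 6]{SX} covers the rational points in the interior of the movable cone by translates of a polyhedral cone, and shows that the union of these translates is convex. It concludes with Looijenga's existence theorem for fundamental domains \cite{Loo14} and the Minimal Model Program for generalised pairs. Lutz \cite{Lut26} recently gave a second proof that $\MovP(X)$ has a rational polyhedral fundamental domain. As an application of his theory of reflection groups attached to deformations of threefolds, he realises the domain as the movable cone of a blowup of $\pr^3$ at infinitely near points. Both approaches carry information on birational models which we do not recover. For Theorem \ref{main:mov} itself, Proposition \ref{prop:reduction} makes these tools unnecessary.

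Related results include explicit fundamental domains for Cremona actions on nef cones of rational surfaces \cite{DU24,LSX26}, and the study of $\pr^n$ blown up at $n+4$ points by Gale duality \cite{ACKM26}.

We keep from \cite{SX} the use of standard forms and the list of planes, quadrics and cubic cones into which they decompose; these go back to De Volder and Laface \cite{DVL06,DVL07}. The simplification comes from reducing real classes, and from the single formula \eqref{eq:split}, which replaces the inductive decompositions. No result of the papers discussed above is assumed. Apart from basic algebraic geometry, we quote only the classical fact that Weyl chambers do not overlap, and Theorem \ref{main:eff} does not depend on it.

\section{Notation and preliminaries}

All varieties are defined over $\mathbb{C}$.

\subsection{Cones of divisors}

Let $X$ be a smooth projective variety and $N^1(X)$ its group of divisors modulo numerical equivalence. We call a divisor $D$ \emph{mobile} if $|D|$ is non-empty and has no fixed component. As in \cite{SX}, we consider the following cones in $N^1(X)_\R$:
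\begin{itemize}[leftmargin=*]
\item $\Eff(X)$, the convex cone spanned by effective divisors, with closure $\Psef(X)$;
\item $\MovC(X)$, the closure of the convex cone spanned by mobile divisors;
\item $\MovE(X)\coloneqq\MovC(X)\cap\Eff(X)$;
\item $\MovP(X)$, the convex hull of the rational points of $\MovC(X)$.
\end{itemize}
If a group $G\subset\GL(N^1(X)_\R)$ preserves a cone, then a subcone $\Sigma$ is a \emph{fundamental domain} if its translates cover the cone and $\Int\Sigma\cap g(\Int\Sigma)=\emptyset$ for all $g\in G\setminus\{\id\}$.

\subsection{Weyl chambers}

\begin{thm}[{Tits, \cite[Chapitre V, \S4.4, Th\'eor\`eme 1]{Bou68}}]\label{thm:tits}
Let $V$ be a finite-dimensional real vector space with a symmetric bilinear form. Let $\alpha_0,\dots,\alpha_r\in V$ be linearly independent, with $(\alpha_i,\alpha_i)=-2$ and $(\alpha_i,\alpha_j)\in\{0,1\}$ for $i\neq j$. Let $G$ be the group generated by the reflections $v\mapsto v+(v,\alpha_i)\alpha_i$, and put
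\[
C=\{v\in V\mid (v,\alpha_i)>0\text{ for all }i\}.
\]
Then $C\cap g(C)=\emptyset$ for all $g\in G\setminus\{\id\}$.
\end{thm}

The reference states this for the dual of the geometric representation of a Coxeter group. Our reflections satisfy the Coxeter relations with exponents $2+(\alpha_i,\alpha_j)$ for $i\neq j$, and pairing with the span of the $\alpha_i$ maps $V$ equivariantly to that dual. This gives the form above.

\section{The blowup and its Weyl group}

From now on $X$ is the blowup of $\pr^3$ at very general points $p_1,\dots,p_8$. The classes $H,E_1,\dots,E_8$ form a basis of $\Pic(X)=N^1(X)$. We write a real class as
\[
D=(d;m_1,\dots,m_8)\coloneqq dH-\sum_{i=1}^8m_iE_i
\]
and call $\deg D\coloneqq d$ its \emph{degree}. Exponents denote repeated entries, and final zeros are omitted. We put
\[
Q\coloneqq-\tfrac12K_X=(2;1^8).
\]

For integral $D$, the sections of $\OO_X(D)$ are the forms of degree $d$ with multiplicity at least $m_i$ at each $p_i$, the condition being empty if $m_i\leq0$. In particular $h^0(Q)\geq 10-8>0$. A non-zero form has multiplicity at most $d$ at any point, and $E_i$ is a fixed component of a non-empty system $|D|$ if $m_i<0$. Passing to closed convex cones, we get, for all $i$,
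\begin{equation}\label{eq:ineq}
d\geq0\text{ and }d\geq m_i\ \text{ on }\Psef(X),\qquad d\geq m_i\geq0\ \text{ on }\MovC(X).
\end{equation}

\subsection{The Weyl group}

Following \cite{Dol83,Muk04}, we equip $N^1(X)_\R$ with the bilinear form
\[
(D,D')\coloneqq2dd'-\sum_{i=1}^8m_im_i'
\]
and consider the classes
\[
\alpha_0\coloneqq H-E_1-E_2-E_3-E_4,\qquad\alpha_i\coloneqq E_i-E_{i+1}\quad(1\leq i\leq7).
\]
They satisfy the hypotheses of Theorem \ref{thm:tits}. The \emph{Weyl group} $\W$ is generated by the reflections $s_i(D)=D+(D,\alpha_i)\alpha_i$, so it preserves the form and the lattice $N^1(X)$. We have
\[
(Q,Q)=0\quad\text{and}\quad(Q,\alpha_i)=0\quad(0\leq i\leq 7),
\]
hence $\W$ fixes $Q$. The reflections $s_1,\dots,s_7$ generate all permutations of the $m_i$, and
\begin{equation}\label{eq:s0}
s_0(D)=(d+t;\,m_1+t,\dots,m_4+t,\,m_5,\dots,m_8),
\end{equation}
where $t=(D,\alpha_0)=2d-m_1-m_2-m_3-m_4$.

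\subsection{Cremona transformations}

The next lemma is well known. We include the proof by monomials, as in \cite[Section 2]{LU06}.

\begin{lem}\label{lem:invariance}
We have $h^0(wD)=h^0(D)$ for all $D\in N^1(X)$ and $w\in\W$. Consequently, $\W$ preserves $\Eff(X)$, $\Psef(X)$ and $\MovC(X)$.
\end{lem}

\begin{proof}
Let $h(D)$ be the minimum of $h^0(D)$ over all configurations of eight distinct points. By semicontinuity it is attained on a dense open set. There are countably many classes and the $p_i$ are very general, so $h^0(X,D)=h(D)$ for every $D$. The function $h$ is invariant under permutations. As $s_0$ is an involution, it remains to show $h(D)\geq h(s_0D)$.

Choose coordinates $x_1,\dots,x_4$ in which $p_1,\dots,p_4$ are the coordinate points. The other four points lie in the torus $\{x_1x_2x_3x_4\neq0\}$, on which $\Cr\colon[x_i]\mapsto[x_i^{-1}]$ is an automorphism. For $i\leq4$ put $n_i=d-m_i$; by \eqref{eq:s0}, these numbers are the same for $D$ and $s_0D$. The conditions at $p_1,\dots,p_4$ say that in each monomial the exponent of $x_i$ lies between $0$ and $n_i$. Therefore
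\[
F\longmapsto x_1^{n_1}\cdots x_4^{n_4}\,F(x_1^{-1},\dots,x_4^{-1})
\]
is an isomorphism from the forms of degree $d$ satisfying these conditions to those of degree $\sum n_i-d=d+t$. For $j\geq5$, the multiplicity of $F$ at $p_j$ equals that of its image at $\Cr(p_j)$. Thus $h(D)$ equals $h^0(s_0D)$ computed for the points $p_1,\dots,p_4,\Cr(p_5),\dots,\Cr(p_8)$, which is at least $h(s_0D)$.

For the last statement, note that mobility, like effectivity, can be read off from $h^0$. Indeed, $D$ is mobile if and only if $h^0(D-B)<h^0(D)$ for every non-zero class $B$ with $h^0(B)>0$.
\end{proof}

\subsection{Real classes in standard form}

\begin{dfn}[\cite{LU06,DVL07}]
A class $D\in N^1(X)_\R$ is in \emph{standard form} if $(D,\alpha_i)\geq0$ for $0\leq i\leq7$. Equivalently, $m_1\geq\dots\geq m_8$ and $2d\geq m_1+m_2+m_3+m_4$.
\end{dfn}

The following proposition is the main step. It is a close relative of the classical description of the Tits cone of an affine Weyl group \cite[Proposition 5.8]{Kac90}, but it has a short direct proof.

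\begin{prop}\label{prop:reduction}
For every $D\in\Psef(X)$, the orbit $\W\cdot D$ contains a class in standard form.
\end{prop}

\begin{proof}
Let $w\in\W$. The class $w^{-1}\alpha_0$ is integral, so if $n\in\Z$ is its degree, then
\[
w^{-1}\alpha_0=\tfrac n2\,Q+\beta,\qquad\text{where }\beta=\sum_{i=1}^8y_iE_i\text{ and }y_i\in\tfrac12\Z .
\]
Since $Q$ is orthogonal to itself and to $w^{-1}\alpha_0$, we have $\sum y_i^2=-(\beta,\beta)=-(\alpha_0,\alpha_0)=2$. This leaves finitely many possibilities for $\beta$. Hence, as $w$ varies, the numbers
\[
(wD,\alpha_0)=(D,w^{-1}\alpha_0)=n\cdot\tfrac12(D,Q)+(D,\beta)
\]
lie in finitely many arithmetic progressions, which are constant if $(D,Q)=0$. In particular there is an $\varepsilon>0$ such that none of these numbers lies in the open interval $(-\varepsilon,0)$.

By Lemma \ref{lem:invariance} and \eqref{eq:ineq}, the degree is non-negative on $\W\cdot D$. Let $d_0$ be its infimum and choose $D'\in\W\cdot D$ with $\deg D'<d_0+\varepsilon$. After a permutation, the multiplicities of $D'$ are non-increasing. By \eqref{eq:s0},
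\[
(D',\alpha_0)=\deg s_0(D')-\deg D'>-\varepsilon .
\]
Thus $(D',\alpha_0)\geq0$, and $D'$ is in standard form.
\end{proof}

Next we decompose the classes in the cone $\Sigma$ defined in \eqref{eq:Sigma}.

\begin{dfn}
The \emph{basic classes} are
\begin{itemize}[leftmargin=*]
\item $H$, $H-E_i$ and $H-E_i-E_j$, for distinct $i,j\in\{1,2,3\}$;
\item $L_k\coloneqq(2;1^k)$ and $M_k\coloneqq(3;3,1^{k-1})$, for $4\leq k\leq8$.
\end{itemize}
\end{dfn}

This is the list of \cite[Definition 6.2]{SX}, and the integral case of the next lemma is \cite[Lemma 6.3]{SX}. We prove it by expanding a class in fundamental weights. In these coordinates $\Sigma$ is an orthant cut by one further inequality.

\begin{lem}\label{lem:decomposition}
Every $D\in\Sigma$ is a non-negative linear combination of basic classes.
\end{lem}

\begin{proof}
Put $f_0=\frac12H$ and $f_k=\frac12\min(k,4)H-E_1-\dots-E_k$ for $1\leq k\leq8$. Comparing coefficients gives $D=\sum_{k=0}^8a_kf_k$, where
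\[
a_0=2d-m_1-m_2-m_3-m_4,\qquad a_k=m_k-m_{k+1}\quad(1\leq k\leq7),\qquad a_8=m_8 .
\]
All $a_k$ are non-negative, and the remaining inequality $d\geq m_1$ reads
\[
a_1\leq a_0+a_3+2(a_4+\dots+a_8).
\]
Write the right hand side as $\sum_{k\neq1}c_ka_k$, and choose $\theta\in[0,1]$ such that $a_1=\theta\sum_{k\neq1}c_ka_k$. Then
\begin{equation}\label{eq:split}
D=(1-\theta)\sum_{k\neq1}a_kf_k+\theta\sum_{k\neq1}a_k(f_k+c_kf_1).
\end{equation}
As $f_1=\frac12H-E_1$, the classes occurring here are the following, where $P_{ij}=H-E_i-E_j$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
k&c_k&f_k&f_k+c_kf_1\\ \hline
0&1&\frac12H&H-E_1\\
2&0&P_{12}&P_{12}\\
3&1&\frac12(P_{12}+P_{13}+P_{23})&P_{12}+P_{13}\\
4,\dots,8&2&L_k&M_k
\end{array}
\]
Each of them is a non-negative combination of basic classes.
\end{proof}

\section{The effective cone}

Let $\cE$ be the convex cone spanned by $Q$ and $\W\cdot E_8$. It is $\W$-invariant, and $\cE\subset\Eff(X)$ by Lemma \ref{lem:invariance}.

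\begin{lem}\label{lem:SigmaEff}
We have $\Sigma\subset\cE$.
\end{lem}

\begin{proof}
The orbit $\W\cdot E_8$ contains all the $E_i$. It contains $s_0(E_4)=H-E_1-E_2-E_3$, hence every class $H-E_i-E_j-E_k$ with distinct indices. So $\cE$ also contains
\[
M_8=s_0(H-E_1-E_5-E_6)+(H-E_1-E_7-E_8),
\]
the first summand being $(2;2,1^5)$. Each basic class is obtained from $H-E_1-E_2-E_3$, from $Q$ or from $M_8$ by adding some of the $E_i$. It therefore lies in $\cE$, and we conclude by Lemma \ref{lem:decomposition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:eff}]
Since $\cE\subset\Eff(X)\subset\Psef(X)$, it suffices to show that any $D\in\Psef(X)$ lies in $\cE$. By Proposition \ref{prop:reduction} we may assume that $D=(d;m_1,\dots,m_8)$ is in standard form. By \eqref{eq:ineq}, $d\geq0$ and $d\geq m_1$.

If $m_4<0$, then all coefficients in
\[
D=d\,(H-E_1-E_2-E_3)+\sum_{i=1}^3(d-m_i)E_i+\sum_{i=4}^8(-m_i)E_i
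\]
are non-negative, so $D\in\cE$.

If $m_4\geq0$, replace each negative $m_i$ by $0$. This does not change $d,m_1,\dots,m_4$, so the resulting class $D'$ lies in $\Sigma$. Now $D'\in\cE$ by Lemma \ref{lem:SigmaEff}, and $D-D'$ is a non-negative combination of the $E_i$. Hence $D\in\cE$.
\end{proof}

\begin{rem}
All the generators in Theorem \ref{main:eff} are extremal. The face of $\Eff(X)$ on which the degree vanishes is spanned by $E_1,\dots,E_8$, so $E_8$ and its translates span extremal rays. Moreover, as noted in \cite[Section 5]{SX}, we have $(Q,wE_8)=1$ for all $w\in\W$, whereas $(Q,Q)=0$. Thus $\R_{\geq0}Q=\Eff(X)\cap Q^\perp$ is a face as well.
\end{rem}

\section{The movable cone}

\begin{lem}\label{lem:mobile}
The basic classes are mobile.
\end{lem}

\begin{proof}
It suffices to represent each basic class $(d;m_1,\dots,m_8)$ by two different prime divisors. So we look for two integral surfaces of degree $d$ with multiplicity exactly $m_i$ at every $p_i$. For $d=1$, take two general planes through the prescribed points, of which there are at most two.

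Let $\Lambda$ be the system of quadrics in $\pr^3$ or of cubics in $\pr^2$; both have dimension $9$. Then $r\leq8$ general points impose independent conditions on $\Lambda$ and lie on a smooth member. Indeed, this is an open condition on the points, and it holds for $r$ general points of a fixed smooth member, on which $\Lambda$ cuts a system of dimension $8$. Consequently, the members through any subset of the $r$ points form a system of positive dimension, whose general element is smooth and misses the rest of the $r$ points.

Applied to quadrics and the points $p_1,\dots,p_8$, this settles $L_k$. For $M_k$, apply it to cubics and the seven general points of $\pr^2$ obtained by projecting $p_2,\dots,p_8$ from $p_1$, and take cones with vertex $p_1$. The cone over a smooth cubic is integral, has multiplicity $3$ at its vertex and is smooth elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:mov}]
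\emph{Step 1.} We show that the translates of $\Sigma$ cover $\MovC(X)$, and deduce (i).

Let $D\in\MovC(X)$. By Proposition \ref{prop:reduction}, some $wD$ is in standard form. This class lies in $\MovC(X)$ by Lemma \ref{lem:invariance}, hence in $\Sigma$ by \eqref{eq:ineq}. Conversely, Lemmas \ref{lem:decomposition} and \ref{lem:mobile} show that $\Sigma$ is contained in $\MovE(X)\cap\MovP(X)$, which is $\W$-invariant by Lemma \ref{lem:invariance}. Therefore
\[
\MovC(X)\subset\bigcup_{w\in\W}w\Sigma\subset\MovE(X)\cap\MovP(X).
\]
Both $\MovE(X)$ and $\MovP(X)$ lie in $\MovC(X)$, so all three cones equal $\bigcup_{w\in\W}w\Sigma$.

\smallskip
\emph{Step 2.} The cone $\Sigma$ is defined by ten rational linear inequalities, among which are $(D,\alpha_i)\geq0$ for $0\leq i\leq7$. So it is rational polyhedral, and its interior lies in the chamber $C$ of Theorem \ref{thm:tits}. Thus $\Int\Sigma\cap w(\Int\Sigma)=\emptyset$ for $w\neq\id$. Together with Step 1, this shows that $\Sigma$ is a fundamental domain.

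\smallskip
\emph{Step 3.} Finally we show that $\MovE(X)=\MovC(X)$ is not rational polyhedral.

Let $\sigma\in\W$ be the permutation exchanging $E_i$ and $E_{i+4}$ for $1\leq i\leq4$. Then $\sigma(\alpha_0)=Q-\alpha_0$, so $(s_0\sigma)^n(\alpha_0)=\alpha_0+nQ$ for all $n\geq0$. Hence $\W$ is infinite. The cone $\MovC(X)$ contains no line by \eqref{eq:ineq}, and it spans $N^1(X)_\R$ because it contains the ample cone. If it were rational polyhedral, the primitive lattice vectors on its extremal rays would form a finite spanning set permuted by $\W$. Then $\W$ would be finite, a contradiction.
\end{proof}

\end{document}
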